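\documentclass[11pt,reqno]{amsart}

\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\def\k{\kappa}
\def\sg{\sigma}
\def\F{{\mathbb F}}
\def\cC{{\mathcal C}}
\def\cS{{\mathcal S}}
\def\e{{\mathbf e}}
\def\bu{{\mathbf u}}
\def\oJ{{\overline{J}}}
\def\sL{{\mathsf L}}
\def\sR{{\mathsf R}}
\def\tr{{\text{\rm trellis}}}

\title{On the Largest Trellis Complexity of Linear Codes of Given Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear code may have much smaller constraint complexity on a tree than on
any trellis. Kashyap showed that the difference can grow logarithmically with
the length of the code, and conjectured that it can grow no faster. In this
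paper, we determine the largest trellis constraint complexity of a code of
length $n$ and treewidth at most $t$, to within an additive error of $7t$, for
every finite field $\F_q$ and all $2 \le t \le n$. The answer is
$(t-1)\log_3(n/t)$ for $t \ge 5$. For $t=4$ and $t=3$ it is
$13\log_{109}(n/4)$ and $5\log_{13}(n/3)$, respectively, and for $t=2$ it
depends on whether $q=2$, $q=3$ or $q \ge 4$.

It follows that the difference between trellis complexity and treewidth can be
linear in $n$, so that Kashyap's conjecture is false. The counterexamples can
be taken to be asymptotically good. It also follows that the largest possible
ratio of the two quantities is $\log_3 n - \log_3\log_3 n + O(1)$.
\end{abstract}

\maketitle

\section{Introduction\label{intro}}

A cycle-free realization of a linear code $\cC$ turns maximum-likelihood
decoding into a message-passing computation, whose cost is exponential in the
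largest dimension of a local constraint code \cite{For01},\cite{WLK95}.
Minimizing this dimension over all trees gives the treewidth $\k(\cC)$.
Minimizing it over paths alone, that is, over conventional trellises in all
coordinate orders, gives a quantity $\k_\tr(\cC) \ge \k(\cC)$. Forney
\cite{For03} asked how much can be saved by passing from trellises to trees.

Kashyap \cite[Corollary~6.4]{Kas09a} proved that the saving is unbounded, by
exhibiting codes of length $n$ and treewidth two for which $\k_\tr$ is of
order $\log n$. He conjectured \cite[Conjecture~6.1]{Kas09a} that
$\k_\tr(\cC) - \k(\cC) = O(\log n)$ for all codes over a given field. In
\cite{Kas09b} he showed that the \emph{ratio} $\k_\tr(\cC)/\k(\cC)$ is at most
$2\log_2 n + O(1)$, and we know of no better general bound in the literature
on codes. Kashyap and Thangaraj \cite{KT12} proved that the ratio equals one
for MDS and Reed--Muller codes. They noted that the codes of \cite{Kas09a},
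which have minimum distance four, were the only ones known to benefit
significantly from tree realizations.

We solve the underlying extremal problem, with the exact leading constant, for
every field and every treewidth. Let $K_q(n,t)$ be the largest value of
$\k_\tr(\cC)$ among codes over $\F_q$ of length at most $n$ and treewidth at
most $t$. Our main result, Theorem~\ref{main_theorem}, is that for all
$2 \le t \le n$,
$$
\bigl|\, K_q(n,t) - \log_x (n/t) \,\bigr| \ \le\ 7t,
$$
where the base of the logarithm is
\begin{equation}
x \ = \ x(q,t) \ = \
\begin{cases}
3 & \text{if $t=2$ and $q=2$,} \\
1+\sqrt2 & \text{if $t=2$ and $q=3$,} \\
\sqrt5 & \text{if $t=2$ and $q \ge 4$,} \\
13^{1/5} & \text{if $t=3$,} \\
109^{1/13} & \text{if $t=4$,} \\
3^{1/(t-1)} & \text{if $t \ge 5$.}
\end{cases}
\label{x_def}
\end{equation}
In particular, the largest difference $\k_\tr - \k$ is of order $n$ rather
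than $\log n$, and the largest ratio is determined up to an additive constant.
Our codes have rate at least $1/6$ and minimum distance at least $t-1$. Among
them are asymptotically good families whose ratio exceeds any prescribed
constant. We also obtain the corresponding sharp result for branchwidth.

Several of our tools are borrowed. The fact that three complex branches of a
tree force a more complex whole goes back to Parsons \cite{Par78}, and
accounts for the base $3$ in the theory of pathwidth of trees \cite{EST94}.
For graphs, the method of sweeping along a path in a tree decomposition is
standard, and so is the use of blown-up trees to multiply pathwidth by a
factor of the order of the treewidth; see, for example, \cite{GJNW}. The order
of magnitude $t\log(n/t)$ is thus what the analogy with graphs suggests. When
$t=2$ and $q \le 3$, our problem turns out to be essentially that of the
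cutwidth of trees of degree at most $q+1$, a subject studied in \cite{CMST85},
and we claim no novelty for the purely tree-theoretic counts in those two
cases. The main additional work lies in distinguishing the cost $t$ of cutting
a vertex of a realization from the cost $t-1$ of cutting an edge. We show that
the extra unit does not affect the leading constant when $t \ge 5$, and we
find its exact effect when $t \le 4$.

Here is the plan of the paper. Section~\ref{background_section} fixes
notation. In Section~\ref{ordering_section}, we bound trellis complexity by a
purely combinatorial width of a tree, which is then estimated in
Section~\ref{upper_section}. One case of that estimate is deferred to an
appendix. The extremal codes are constructed in
Section~\ref{construct_section}. Section~\ref{main_section} contains the main
theorem and its consequences, and Section~\ref{conclusion} mentions what
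remains open.

\section{Background on Codes and Trees\label{background_section}}

We use the terminology of \cite{Kas09a}, where the facts about realizations
quoted in this section may be found. Throughout, $\F = \F_q$ is an arbitrary
finite field.

\subsection{Codes}
A code is a subspace $\cC \subseteq \F^I$. For $J \subseteq I$, we write
$\oJ = I - J$, and we let $\cC_J$ be the subcode of words that vanish outside
$J$. Given a generator matrix, let $\langle J \rangle$ be the span of the
columns indexed by $J$. We set
\begin{equation}
\lambda(J) \ = \ \dim(\cC) - \dim(\cC_J) - \dim(\cC_\oJ)
\ = \ \dim\bigl(\langle J \rangle \cap \langle \oJ \rangle\bigr).
\label{lambda_def}
\end{equation}
The last expression does not increase when a column is discarded. Nor does it
increase when all columns are reduced modulo one of them, say $\bu$. Indeed,
if $\bu \in \langle J \rangle$, then
$\langle J \rangle \cap (\langle \oJ \rangle + \F\bu) =
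(\langle J \rangle \cap \langle \oJ \rangle) + \F\bu$, and the case
$\bu \in \langle \oJ \rangle$ is symmetric.

\subsection{Tree Realizations}
A \emph{tree realization} of $\cC$ consists of a tree $T$, a map
$\omega: I \to V(T)$, a state space $\cS_e$ for each edge, and a local
constraint code
$C_v \subseteq \F^{\omega^{-1}(v)} \oplus \bigoplus_{e \ni v} \cS_e$ for each
vertex. The assignments of symbols and states that satisfy all the constraints
form the \emph{full behavior}, whose projection onto $I$ is required to be
$\cC$. A realization is \emph{essential} if the full behavior projects onto
every $\cS_e$ and every $C_v$. Replacing these spaces by the projections makes
any realization essential.

The \emph{treewidth} $\k(\cC)$ is the minimum of $\max_v \dim(C_v)$ over all
tree realizations. The \emph{branchwidth} $\sg(\cC)$ is the minimum of
$\max_e \dim(\cS_e)$ over those in which $T$ is cubic and $\omega$ is a
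bijection onto the leaves. Taking instead $T$ to be a path and $\omega$ a
bijection onto $V(T)$, the two minima are denoted by $\k_\tr(\cC)$ and
$\sg_\tr(\cC)$. The latter equals the minimum, over all orderings of $I$, of
the largest value of $\lambda$ on a prefix of the ordering. Moreover,
\begin{equation}
\sg_\tr(\cC) \le \k_\tr(\cC) \le \sg_\tr(\cC) + 1.
\label{sk_eq}
\end{equation}

\subsection{Trees}
Let $T$ and $\omega$ be as above. The \emph{weight} $|X|$ of a subtree $X$ is
the number of coordinates that $\omega$ places in $X$. The \emph{branches} of
$X$ at a vertex $v$ are the components of $X - v$, each rooted at its neighbor
of $v$. We allow additional empty branches, so that we can always speak of,
say, the third heaviest branch. Every $X$ has a \emph{centroid}, a vertex at
which all branches have weight at most $|X|/2$.

If $X$ is rooted at $r$, the \emph{child branches} at $v$ are those not
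containing $r$. The \emph{heavy path} starts at $r$ and repeatedly enters a
heaviest child branch, for as long as there is a child. Finally, deleting the
edges of any path $v_1,\ldots,v_m$ splits $X$ into subtrees $X_i \ni v_i$,
which we call the \emph{pieces} of the path.

\section{Ordering the Coordinates of a Tree
Realization\label{ordering_section}}

From now on, we write $s = t-1$.

\begin{lemma}
If $\k(\cC) \le t$, where $t \ge 1$, then $\cC$ has a tree realization with
$\dim(C_v) \le t$ for all $v$ and $\dim(\cS_e) \le s$ for all $e$. If $t=2$,
we may further assume that all degrees are at most $q+1$, and that the
coordinates lie at distinct leaves.
\label{normal_lemma}
\end{lemma}
\begin{proof}
Start from an essential realization with $\dim(C_v) \le t$ for all $v$. If an
edge $e=uv$ has $\dim(\cS_e) = t$, then $C_u$ and $C_v$ both project
isomorphically onto $\cS_e$. The state at $e$ thus determines the local
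configurations at both ends, so contracting $e$ gives a single constraint of
dimension at most $t$. The realization remains essential, and we repeat.

If $t=2$, move each coordinate to a new leaf. Each state at a vertex $v$ is
then given by a linear functional on $C_v$, and is therefore a multiple of one
of at most $q+1$ fixed functionals. Give $v$ one edge for each of these that
is needed. Its value can be distributed to the old edges through vertices of
degree at most three, with constraints of dimension at most one.
\end{proof}

Fix $t \ge 2$ and such a realization, and let $X$ be a subtree of $T$. A
\emph{labelling} assigns one of the symbols $\sL$, $\sR$, $*$ to each vertex
of $X$. Relative to a set $J$ of coordinates, its \emph{cost} is the sum of
the following charges:
\begin{itemize}
\item $t$ for each vertex labelled $*$;
\item $s$ for each edge with one end labelled $\sL$ and the other $\sR$;
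\item $1$ for each coordinate in $J$ at a vertex labelled $\sR$, and for each
coordinate outside $J$ at a vertex labelled $\sL$.
\end{itemize}
The \emph{width} $w(X)$ is the least $p$ for which the coordinates of $X$ can
be ordered so that every prefix, including the empty and the full one, has a
labelling of cost at most $p$. The next lemma combines the edge-cut bound
\cite{WLK95},\cite{For01} with the vertex-cut bound of \cite{Kas09b}.

\begin{lemma}
For $J \subseteq I$, every labelling of $T$ has cost at least $\lambda(J)$.
Hence, $\sg_\tr(\cC) \le w(T)$.
\label{cut_lemma}
\end{lemma}
\begin{proof}
Consider the elements of the full behavior that vanish at every charged
vertex, edge and coordinate. They form a subspace whose codimension is at most
the cost. Given such an element, keep the symbols and states incident with
$\sL$-vertices, and set all others to zero. The result is unchanged at each
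$\sL$-vertex and zero at every other vertex, so it satisfies all constraints.
Its codeword is supported in $J$, and the remainder of the original codeword
is supported in $\oJ$. The subspace therefore projects into
$\cC_J \oplus \cC_\oJ$, which has codimension $\lambda(J)$ in $\cC$.
\end{proof}

Two variants of the width are needed for the induction. For $k \in \{1,s\}$,
we define $w_k(X,r)$ by adding a charge of $k$ whenever the vertex $r$ is
labelled $\sR$. Charging for $\sL$ instead gives the same value, as is seen by
reversing the ordering. For a branch $B$, we write $w_k(B)$ when $r$ is its
root. We define $w_*(X,v)$ by reducing the charge for the label $*$ at the one
vertex $v$ from $t$ to $1$. Clearly,
\begin{equation}
w_*(X,v) \le w(X) \le w_k(X,r) \le |X|,
\label{trivial_eq}
\end{equation}
the last inequality coming from the constant labelling $\sL$.

We will build orderings by listing disjoint subtrees one after another.
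Consider a prefix that ends while a subtree $Z$ is being listed. Unless we say
otherwise, we give the label $\sL$ to the subtrees already listed and $\sR$ to
those still to come, and we label $Z$ optimally.

\begin{lemma}
The following hold for any subtree $X$.
\begin{itemize}
\item[(a)] Let $v_1,\ldots,v_m$ be a path with pieces $X_1,\ldots,X_m$.
Listing the pieces in this order costs at most $s + \max_i w_*(X_i,v_i)$, even
with an additional charge of $s$ when $v_1$ is labelled $\sR$, and of $s$ when
$v_m$ is labelled $\sL$.
\item[(b)] Let $G,G'$ be two branches at $c$ with $w_s(G), w_s(G') \le p$, and
let $X' = X - G - G'$. If $w_*(X',c) \le p-s$, then $w(X) \le p$. If
$w_*(X',v) \le p-s$ for a vertex $v$ of $X'$, then $w_*(X,v) \le p$.
\item[(c)] Let $B_1,B_2,\ldots$ be the branches at $v$, and let $p \ge 1$. If
$w_1(B_1), w_1(B_2) \le p$ and $w(B_i) \le p-1$ for all $i \ge 3$, then
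$w_*(X,v) \le p$.
\end{itemize}
\label{list_lemma}
\end{lemma}
\begin{proof}
(a) Suppose that $X_i$ is being listed. If $v_i$ is labelled $\sL$ or $\sR$,
we pay $s$ for exactly one path edge or additional charge. If it is labelled
$*$, we pay for none of these, but we pay $t = s+1$ for $v_i$ in place of $1$.

(b) List $G$, $X'$, $G'$. While $G$ or $G'$ is being listed, the edge joining
it to $c$ accounts for the charge in the definition of $w_s$. While $X'$ is
being listed, at most one of these two edges is charged, and neither is
charged if $c$ is labelled $*$. Both statements follow.

(c) List $B_1$, then the coordinates at $v$, then $B_3,B_4,\ldots$, and
finally $B_2$. While $B_1$ is being listed, label $v$ by $*$ if the root of
$B_1$ is labelled $\sL$, and by $\sR$ otherwise. Treat $B_2$ symmetrically. At
all times in between, label $v$ by $*$.
\end{proof}

We refer to the ordering in (a) as a \emph{sweep} of the path.

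\section{An Upper Bound via Centroids\label{upper_section}}

The object of this section is the following bound.

\begin{proposition}
Let $2 \le t \le n$, and let $x$ be as in (\ref{x_def}). If $\cC$ has length
at most $n$ and $\k(\cC) \le t$, then
$\sg_\tr(\cC) \le \lceil \log_x(n/t) \rceil + 6t$.
\label{upper_prop}
\end{proposition}

\subsection{Trees of Degree Three}

\begin{lemma}
Suppose that $\cC$ has a realization on a tree of maximum degree at most
three, with the coordinates at distinct leaves and all state spaces of
dimension at most $s$. If $\cC$ has length at most $3^h s$, where $h \ge 0$ is
an integer, then $\sg_\tr(\cC) \le (h+1)s$.
\label{cubic_lemma}
\end{lemma}
\begin{proof}
We use only the labels $\sL$ and $\sR$, so that the dimensions of the
constraints play no role in Lemma~\ref{cut_lemma}. We show that a subtree $X$
with $|X| \le 3^h s$ can be listed at cost at most $(h+1)s$. This is trivial
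for $h=0$. For $h \ge 1$, join the heavy paths of the two heaviest branches at
a centroid into one path. Each piece either is a leaf of $T$, or has all its
weight in a single branch off the path. Such a branch has weight at most
$|X|/3$. Thus, all pieces have weight at most $3^{h-1}s$, and a sweep
completes the induction.
\end{proof}

Together with Lemma~\ref{normal_lemma}, this proves
Proposition~\ref{upper_prop} when $t=q=2$. In the remaining cases, we set
$$
a(p) = t\,x^{p-6t},
\qquad
\theta =
\begin{cases}
1/\sqrt2 & \text{if $t=2$ and $q=3$,}\\
\min\{1,\, 4/x^t\} & \text{otherwise.}
\end{cases}
$$
We prove the following for all subtrees $X$ and all integers $p \ge t$.
\begin{itemize}
\item[(A$_p$)] If $|X| \le a(p)$, then $w(X) \le p$.
\item[(B$_p$)] If $|X| \le \theta\, a(p)$, then $w_1(X,r) \le p$ for every
vertex $r$ of $X$. When $t=2$, we require $r$ to have degree at most $q$ in
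$X$.
\end{itemize}
By Lemma~\ref{cut_lemma}, the proposition follows from (A$_p$). The proof is
by induction on $p$. For $t \ge 3$, two further statements, (C$_p$) and
(D$_p$), will be carried along. All four concern trees of weight at most
$5a(p)$. Since $x^t \ge 3$, we have $5a(p) \le t$ for $p \le 4t$, and in this
range they follow from (\ref{trivial_eq}). So, let $p > 4t$, and assume them
at all smaller levels. No level below $p-3t$ will be used.

The root of a branch always satisfies the degree condition in (B). Hence,
Lemma~\ref{list_lemma}(c) shows that (B$_{p'}$) and (A$_{p'-1}$) together
imply the following.
\begin{itemize}
\item[($*_{p'}$)] If all branches at $v$ have weight at most $\theta\,a(p')$,
and the third heaviest has weight at most $a(p'-1)$, then $w_*(X,v) \le p'$.
\end{itemize}

\subsection{Treewidth Two}
Here $s=1$, and $(x,\theta)$ equals $(1+\sqrt2,\,1/\sqrt2)$ for $q=3$ and
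$(\sqrt5,\,4/5)$ for $q \ge 4$. In both cases,
$$
\theta(x-1) \le 1 \qquad \text{and} \qquad x - 2\theta \le 1.
$$

To prove (B$_p$), we sweep the heavy path from $r$. Let $X'$ be the piece at a
vertex $v$, and let $\beta$ be the weight of its heaviest branch at $v$, so
that $|X'| + \beta \le \theta\, a(p)$. The third heaviest branch of $X'$ is
empty if $q=3$, and has weight at most $\theta\,a(p)/4 = a(p-2)$ if $q \ge 4$.
If $\beta \le \theta\, a(p-1)$, then ($*_{p-1}$) applies. If not, then
$|X'| < \theta(x-1)\,a(p-1) \le a(p-1)$, and (A$_{p-1}$) applies. Either way,
$w_*(X',v) \le p-1$, as required.

To prove (A$_p$), let $G,G'$ be the two heaviest branches at a centroid $c$.
As $\theta \ge 1/2$, (B$_p$) applies to them. Let $X' = X-G-G'$, and let
$\beta$ be the weight of its heaviest branch at $c$, so that
$|X'| + 2\beta \le a(p)$. The third heaviest branch of $X'$ is empty if $q=3$,
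and has weight at most $a(p)/5 = a(p-2)$ if $q \ge 4$. So, either ($*_{p-1}$)
applies, or $|X'| < (x-2\theta)\,a(p-1) \le a(p-1)$. We conclude by
Lemma~\ref{list_lemma}(b).

\subsection{Treewidth at Least Three\label{three_section}}
Set $y = x^s$. We have $x<2$ and $y \le 3$, and hence
$\theta x = \min\{x,4/y\} > 1$. For $t \ge 5$, we have
$x^t = 3x \le 3^{5/4} < 4$, so that $\theta = 1$. The other values are
\begin{equation}
\begin{array}{llll}
t=3: \ & x = 1.670\ldots, \ & y = 2.789\ldots, \ & \theta = 0.858\ldots; \\
t=4: \ & x = 1.434\ldots, \ & y = 2.952\ldots, \ & \theta = 0.944\ldots.
\end{array}
\label{num_eq}
\end{equation}

Call a vertex of a rooted tree a \emph{$p$-fork} if it has two child branches
of weight greater than $\theta\,a(p-s)$, and the subtree formed by the vertex
and its descendants has weight greater than $(1+\theta)\,a(p-s)$.
\begin{itemize}
\item[(C$_p$)] If $|X| \le 4a(p-t)$, and $X$, rooted at $r$, has no $p$-fork,
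then $w_s(X,r) \le p$. In particular, $w_s(X,r) \le p$ whenever
$|X| \le (1+\theta)\,a(p-s)$.
\end{itemize}

\begin{proof}[Proof of {\rm (C$_p$)}]
Sweep the heavy path. At each of its vertices, the fourth heaviest child
branch has weight at most $a(p-t)$. If the second heaviest has weight at most
$\theta\,a(p-s)$, then ($*_{p-s}$) applies to the piece. Otherwise, as the
vertex is not a $p$-fork, the piece has weight at most $a(p-s)$, and
(A$_{p-s}$) applies. The second assertion follows because $(1+\theta)x \le 4$.
\end{proof}

\begin{proof}[Proof of {\rm (B$_p$)}]
We measure weights in units of $a(p-t)$. Thus, $a(p-s) = x$ and
$|X| \le \theta x^t \le 4$. Let $c$ be a centroid. Let $G_0$ be the branch at
$c$ containing $r$, taken to be empty if $r=c$, and let $G_1,G_2,\ldots$ be
the other branches, in order of non-increasing weight. All of these have
weight at most $2 \le (1+\theta)x$, so $w_s(G_1) \le p$ by (C$_p$). We choose
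a second branch $G$, set $X' = X - G - G_1$, and list $G$, $X'$, $G_1$.

\smallskip
\noindent\underline{Case 1: $|G_2| \le \theta x$}. Take $G = G_0$. Since
$|G_4| \le 1$, we have $w_*(X',c) \le p-s$ by ($*_{p-s}$). So, the cost is at
most $p$ while $X'$ is being listed. Indeed, if $r \in G$, then $r$ is
labelled $\sL$. If $r=c$, then the unit charge for $r$ takes the place of the
charge for the missing edge to $G$.

\smallskip
\noindent\underline{Case 2: $|G_2| > \theta x$}. Take $G = G_2$. Then $X'$
contains $r$, and $|X'| < \theta x(y-2) \le \theta x$. By (B$_{p-s}$), we have
$w_1(X',r) \le p-s$. Again, the cost is at most $p$ while $X'$ is being
listed.

\smallskip
In both cases, the cost is at most $w_s(G_1) \le p$ while $G_1$ is being
listed, and at most $1 + w_s(G)$ while $G$ is being listed. Since
$|G| \le 2 \le 4/x$, (C$_{p-1}$) finishes the proof unless $G$ has a
$(p-1)$-fork. Such a fork forces $|G| > 1+\theta$, which is impossible for
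$t \ge 5$. The remaining situation is covered by the lemma below.
\end{proof}

\begin{lemma}
In the setting of the above proof, suppose that $t \in \{3,4\}$ and that $G$
has a $(p-1)$-fork. Then, $w_1(X,r) \le p$.
\label{fork_lemma}
\end{lemma}

The lemma is proved in Appendix~\ref{fork_app}. For $t \ge 5$, we have
$\theta=1$, so (B$_p$) implies (A$_p$), and Proposition~\ref{upper_prop} is
established for these $t$.

\subsection{Treewidths Three and Four}
Let $N_j = 4\cdot 3^j + 1$, so that $N_0,N_1,N_2,N_3$ are $5,13,37,109$. Set
$j^*=1$ if $t=3$ and $j^*=3$ if $t=4$, and let $N = N_{j^*}$. From
(\ref{x_def}) and (\ref{num_eq}), we have
\begin{equation}
x^{j^*s+t} = N, \qquad
\frac{N_j}{N_{j-1}} \le y \le 3 - \frac2N \quad (1 \le j \le j^*), \qquad
(1+\theta)\,x \ge \frac52.
\label{N_eq}
\end{equation}
By the last inequality and (C$_p$), if $|X| \le 5a(p-t)$, then every branch
$G$ at a centroid of $X$ has $w_s(G) \le p$. Write $a_j(p) = a(p-t-js)$. By
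(\ref{N_eq}), the product $N_j\, a_j(p)$ is non-increasing for
$0 \le j \le j^*$, starting at $5a(p-t)$ and ending at $a(p)$.
\begin{itemize}
\item[(D$_p$)] Let $0 \le j \le j^*$, and let $\beta$ be the weight of the
heaviest branch of $X$ at $v$. If $\beta \le (N_j-1)\,a_j(p)$ and
$|X| + 2\beta \le N_j\, a_j(p+s)$, then $w_*(X,v) \le p$.
\end{itemize}

\begin{proof}[Proof of {\rm (D$_p$)}]
We use induction on $j$. For $j=0$, the hypotheses are
$\beta \le \theta\,a(p)$ and $|X| + 2\beta \le 5a(p-1)$. The third heaviest
branch thus has weight at most $a(p-1)$, and ($*_p$) applies.

Let $j \ge 1$. Put $\mu = 4 \cdot 3^{j-1}$, $\ell = a_{j-1}(p)$ and
$b = \mu\ell/y$. The hypotheses now read
$$
\beta \le 3b \qquad \text{and} \qquad |X| + 2\beta \le (3\mu+1)\,\ell.
$$
If $\beta \le \mu\ell$, then the case $j-1$ of (D$_p$) applies, by the
monotonicity noted above. So, assume that $\beta > \mu\ell$. Then,
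$|X| < (\mu+1)\ell \le 5a(p-t)$.

Let $c$ be a centroid. We will find two branches $G,G'$ at $c$, and a vertex
$v' \in \{c,v\}$ of $X' = X-G-G'$, such that the heaviest branch of $X'$ at
$v'$ has weight $\beta' \le \min\{b,|G|,|G'|\}$. We will then have
$\beta' \le b$ and $|X'| + 2\beta' \le |X| \le (\mu+1)\ell$, which are the
hypotheses of the case $j-1$ of (D$_{p-s}$). This gives
$w_*(X',v') \le p-s$, and Lemma~\ref{list_lemma}(b) yields $w_*(X,v) \le p$.

If the third heaviest branch at $c$ has weight at most $b$, take $G,G'$ to be
the two heaviest, and $v'=c$. Otherwise, there are two branches $G,G'$ at $c$,
each of weight greater than $b$, that do not contain $v$. Take $v'=v$. The
heaviest branch $B$ of $X$ at $v$ has weight $\beta > |X|/2$, so it contains
$c$, and hence also $G$ and $G'$. What is left of $B$ in $X'$ has weight less
than $3b-2b = b$. Every other branch at $v$ has weight at most
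$|X|-\beta < \ell \le b$.
\end{proof}

\begin{proof}[Proof of {\rm (A$_p$)}]
Let $G,G'$ be the two heaviest branches at a centroid $c$, let $\beta$ be the
weight of the third, and set $X' = X-G-G'$. Then,
$|X'| + 2\beta \le a(p) = N a_{j^*}(p)$. If $\beta \le (1-1/N)\,a(p-s)$, the
case $j^*$ of (D$_{p-s}$) applies to $X'$ and $c$. Otherwise, (\ref{N_eq})
gives
$$
|X'| \ < \ (y - 2 + 2/N)\,a(p-s) \ \le \ a(p-s),
$$
and (A$_{p-s}$) applies. In either case, $w_*(X',c) \le p-s$, and so
$w(X) \le p$ by Lemma~\ref{list_lemma}(b).
\end{proof}

This completes the induction, and with it the proof of
Proposition~\ref{upper_prop}.

\section{A Construction of Extremal Codes via Intersecting
Codes\label{construct_section}}

\subsection{The Code of a Ported Tree}
Our building block is a generator matrix of an intersecting code
\cite{CL85},\cite{BSS24}. We include the standard existence proof.

\begin{lemma}
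For each $m \ge 1$, there is a list of $5m$ vectors in $\F^m$ that is not
contained in the union of two proper subspaces.
\label{block_lemma}
\end{lemma}
\begin{proof}
Choose the vectors independently and uniformly at random. There are fewer than
$q^{2m}$ pairs of hyperplanes, and each pair covers all the vectors with
probability at most $((2q-1)/q^2)^{5m}$. It remains to note that
$(2q-1)^5 < q^8$ for all $q \ge 2$.
\end{proof}

We call such a list a \emph{block}. However a block is split into two parts,
one part spans $\F^m$. In particular, at least $m$ of its vectors lie outside
any given hyperplane.

A \emph{ported tree} is a tree $T$ with the following data. Each vertex $v$
has a vector space $V_v$ of dimension $s$ or $t$, the dimension being $s$ at
the leaves. Each edge $e$ has, at each of its ends $v$, a \emph{port}, which
is a list of $s$ linearly independent vectors in $V_v$. We define $\cC[T]$ to
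be the code generated by the matrix with the following columns in
$\bigoplus_v V_v$:
\begin{itemize}
\item a block in $V_v$, for each vertex $v$;
\item $s$ \emph{connectors} for each edge, the $i$th being the difference of
the $i$th vectors of its two ports.
\end{itemize}

\begin{proposition}
The code $\cC[T]$ has dimension $k = \sum_v \dim(V_v)$, length
$5k + s|E(T)| < 6k$, minimum distance at least $s$, and treewidth at most $t$.
If all the $V_v$ have dimension $s$, it has branchwidth at most $s$.
\label{code_prop}
\end{proposition}
\begin{proof}
A codeword is obtained by choosing a linear functional $f_v$ on each $V_v$,
and evaluating on the columns. A nonzero $f_v$ is nonzero on at least $s$
vectors of the block at $v$. This gives the dimension and the distance.

To realize the code, place each block at its vertex $v$. The constraint at $v$
consists of the values of $f_v$ on the block and the ports, and has dimension
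$\dim(V_v)$. Subdivide each edge $uv$ by $s$ vertices, one for each connector.
Let $\xi_1,\ldots,\xi_s$ and $\eta_1,\ldots,\eta_s$ stand for the values of
$f_u$ and $f_v$ on the two ports. The constraint at the $i$th new vertex
requires its two states and its symbol to have the form
$$
(\eta_1,\ldots,\eta_{i-1},\xi_i,\ldots,\xi_s), \qquad
(\eta_1,\ldots,\eta_i,\xi_{i+1},\ldots,\xi_s), \qquad \xi_i - \eta_i.
$$
It has dimension $s+1 = t$, and the resulting model realizes $\cC[T]$.

For the last statement, move each coordinate to a leaf of its own, and expand
each original vertex $v$ into vertices of degree three, joined by edges that
relay $f_v$. All state spaces then have dimension at most $s$.
\end{proof}

\subsection{Routings}
Fix an ordering of the leaves of a ported tree, and a leaf $z$. Consider a set
of edges not incident with $z$, each of which is directed and is declared
\emph{thick} or \emph{thin}. At each of its ends, a thick edge \emph{carries}
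all the vectors of its port, while a thin edge carries only the first. We call
this set a \emph{routing at $z$} if every vertex $v$ that it meets is of one
of the following kinds:
\begin{itemize}
\item a \emph{terminal}: a leaf whose edge is thick, and is outgoing if $v$
precedes $z$ and incoming if $v$ follows $z$;
\item a \emph{relay}: it has exactly one incoming and one outgoing edge, both
thick;
\item a \emph{junction}: $\dim(V_v) = t$, the vectors carried by its incoming
edges span $V_v$, and so do those carried by its outgoing edges.
\end{itemize}
The \emph{value} of the routing is obtained by counting $s$ for each terminal
or relay, $t$ for each junction, $-s$ for each thick edge, and $-1$ for each
thin edge. Thus, a thick path between two terminals contributes $s$. A thick
path between a terminal and a junction contributes nothing beyond the $t$
counted at the junction. We say that $T$ \emph{has gain $g$} if every ordering
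of its leaves admits a routing of value at least $g$ at some leaf.

\begin{lemma}
If $T$ has gain $g$, then $\sg_\tr(\cC[T]) \ge g$.
\label{routing_lemma}
\end{lemma}
\begin{proof}
Fix an ordering of the coordinates. For a leaf $v$, let $J_v$ be the shortest
prefix that contains a spanning subset of the block at $v$. The last
coordinate of $J_v$ lies in that block, so these prefixes are distinct, and
inclusion among them orders the leaves. Take a routing of value at least $g$
at a leaf $z$, and set $J = J_z$. At a leaf $v$ preceding $z$, the block
vectors in $J$ span $V_v$. At a leaf following $z$ they do not, so the block
vectors in $\oJ$ do.

Keep these spanning sets at the terminals. Keep all the connectors of each
thick edge, and the first connector of each thin edge. At each relay with
$\dim(V_v)=t$, keep one block vector that lies outside the spans of both ports
in use; it exists by Lemma~\ref{block_lemma}. Discard all other columns, and
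reduce modulo the connectors and relay vectors that were kept. We obtain a
quotient $U$ of the direct sum of the spaces $V_v$ met by the routing. By
counting, $\dim(U)$ is at least the value of the routing.

In $U$, the vectors carried by an edge at its two ends coincide. Moreover,
unless $v$ is a terminal preceding $z$, the image of $V_v$ is spanned by the
vectors carried by its incoming edges. As the directed edges form no cycle, it
follows by induction that the remaining columns in $J$ span $U$. By symmetry,
so do those in $\oJ$. The remarks after (\ref{lambda_def}) now give
$\lambda(J) \ge \dim(U) \ge g$.
\end{proof}

A \emph{pattern} is a rooted ported tree $Q$, in which the root and all other
non-leaf vertices have at least two children, and the root has a spare port.
Let $Q^0$ be a single leaf. For $h \ge 1$, form $Q^h$ from $Q$ by replacing
each leaf with a copy of $Q^{h-1}$, attached by its spare port. (Thus,
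$Q^1 = Q$.)

\begin{lemma}
If a pattern $Q$ has gain $g$, then $Q^h$ has gain $hg$.
\label{subst_lemma}
\end{lemma}
\begin{proof}
The cases $h \le 1$ are trivial, so let $h \ge 2$, and order the leaves of
$Q^h$. By induction, each copy of $Q^{h-1}$ has a routing of value at least
$(h-1)g$ at some distinguished leaf. The distinguished leaves induce an
ordering of the leaves of $Q$. For this ordering, take a routing in $Q$ of
value at least $g$, at a leaf $z$. Extend it from each terminal along a thick
path to the distinguished leaf of the corresponding copy. This leaves the
value unchanged. The extended routing does not meet the copy that replaces
$z$, so we may add to it the routing in that copy.
\end{proof}

\subsection{The Extremal Trees}

\begin{example}
Let $Q$ be a star with three leaves, with all spaces of dimension $s$. The
thick path from the first leaf to the third is a routing at the second. So,
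$Q$ has gain $s$.
\label{three_example}
\end{example}

\begin{example}
Let $t=2$ and $q \ge 4$. Let $Q$ be a star with five leaves, whose ports at
the center are five pairwise independent vectors in $\F^2$. At the third leaf
there is a routing in which the center is a junction, with two incoming and
two outgoing edges. So, $Q$ has gain $2$.
\label{five_example}
\end{example}

The patterns for $t=3$ and $t=4$ are larger. Let $B_0$ be a star with four
leaves, rooted at its center. Let $B_j$ consist of a root joined to three
copies of $B_{j-1}$. For $j \ge 1$, let $Q_j$ be $B_j$ with one more leaf
$z_0$ attached to the root, as its fourth child. Thus, $Q_j$ has
$4 \cdot 3^j + 1$ leaves.

For $t \ge 3$, give every non-leaf vertex the space $\F^t$, with standard
basis $\e_1,\ldots,\e_t$. Define
$$
H_i = \{\xi: \xi_i = 0\} \quad (i=1,2,3), \qquad
H_4 = \{\xi: \xi_1+\xi_2-\xi_3 = 0\},
$$
and let $\bu_0 = \e_1+\e_2+\e_3$ and $\bu_i = \bu_0 - \e_i$ for $i=1,2,3$.
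The port towards the $i$th child is a basis of $H_i$, which for $i \le 3$
begins with $\bu_i$. The port towards the parent, or the spare port, begins
with $\bu_0$. Over every field, the four hyperplanes are distinct, and
\begin{equation}
\bu_0 \notin H_k \quad (1 \le k \le 4), \qquad\quad
\bu_i \notin H_k \quad (1 \le i,k \le 3,\ i \ne k).
\label{port_eq}
\end{equation}

\begin{lemma}
For $t \ge 3$ and $j \ge 1$, the pattern $Q_j$ has gain $js+t$.
\label{Qj_lemma}
\end{lemma}
\begin{proof}
Order the leaves. To each copy of $B_i$, we assign two of its leaves
$z^- < z^+$, such that the copy has a leaf before $z^-$ and a leaf after
$z^+$. For $B_0$, we take the second and third leaves. For $i \ge 1$, call the
child branch with the earliest $z^-$ \emph{early}. Of the other two, call the
one with the later $z^+$ \emph{late}, and the remaining one \emph{middle}. The
copy of $B_i$ inherits the pair of its middle branch.

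Let $z^-,z^+$ be the pair of $B_j$. Following middle branches from the root,
we get a path $v_j,\ldots,v_1,v_0$, and $z^-,z^+$ are the second and third
leaves at $v_0$. For $1 \le i \le j$, the early branch at $v_i$ has a leaf
before $z^-$, and the late branch has a leaf after $z^+$. Let $\Pi_i$ be the
thick path from the former leaf, through $v_i$, to the latter. The paths
$\Pi_i$ are vertex-disjoint, and all of them will be part of our routing.

Suppose first that $z^- < z_0 < z^+$. Add the four leaf edges at $v_0$ as
thick edges, two incoming and two outgoing. Then $v_0$ is a junction, and we
have a routing at $z_0$ of value $js+t$.

Suppose next that $z_0 < z^-$. Add a thick edge from $z_0$ to $v_j$, and thin
edges from $v_i$ to $v_{i-1}$ for $1 \le i \le j$. At $v_0$, add thick edges
from its first leaf, and to its third and fourth leaves. At each $v_i$, the
incoming edges now carry either bases of two distinct hyperplanes, or, by
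(\ref{port_eq}), a basis of a hyperplane and a vector outside it. The same is
true of the outgoing edges. So, $v_0,\ldots,v_j$ are all junctions, and we
have a routing at $z^-$ of value $(j+1)t - j = js+t$.

The case $z_0 > z^+$ is symmetric.
\end{proof}

It remains to treat $t=2$, $q=3$. Let $P_{-1}$ be empty, and let $P_0$ be a
single leaf. For $k \ge 1$, let $P_k$ consist of a root joined to two copies
of $P_{k-1}$ and one of $P_{k-2}$. Let $S_k$ consist of a root joined to one
copy of $P_k$ and one of $P_{k-1}$. By induction, $P_k$ has at most
$(1+\sqrt2)^k$ leaves, so $S_k$ has at most $(1+\sqrt2)^{k+1}$. Since all
degrees are at most four, we may give each non-leaf vertex the space $\F_3^2$,
with pairwise independent ports.

\begin{lemma}
For $k \ge 1$, the tree $S_k$ has gain $k$.
\label{pell_lemma}
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be the copies of $P_k$ and $P_{k-1}$ at the root. We claim,
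for all $k \ge 0$, that any ordering of the leaves of $X$ and $Y$ admits a
leaf $z$, lying weakly between the first and last leaves of $X$, together with
$k$ edge-disjoint paths from leaves before $z$ to leaves after $z$. For $k=0$,
take $z$ to be the only vertex of $X$.

Let $k \ge 1$. Let $u$ be the root of $X$, with child branches
$X_1,X_2 \cong P_{k-1}$ and $X_3 \cong P_{k-2}$. Of the three trees
$X_1,X_2,Y$, let $Z^-$ contain the earliest leaf. Of the other two, let $Z^+$
contain the latest leaf, and let $Z$ be the remaining tree. The subtree
spanned by $u$, $Z$ and $X_3$ is a copy of $S_{k-1}$, with one edge subdivided
if $Z=Y$. By induction, it contains $k-1$ suitable paths for a leaf $z$ weakly
between the first and last leaves of $Z$. The path from the first leaf of
$Z^-$ to the last leaf of $Z^+$ uses no edge of this subtree, and is the $k$th
path. Either $Z \subseteq X$, or both $Z^-$ and $Z^+$ lie in $X$, so $z$ is
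positioned as claimed.

Declare the edges of these paths thick. A non-leaf vertex on one path is a
relay, a vertex on two paths is a junction, and no vertex lies on three. Each
vertex thus contributes to the value the number of paths through it. As each
path has one more vertex than it has edges, the value is $k$.
\end{proof}

\section{Comparing the Complexity Measures\label{main_section}}

We can now put the two halves of the argument together.

\begin{theorem}
For every prime power $q$ and all integers $2 \le t \le n$, with $x = x(q,t)$
as in (\ref{x_def}),
$$
\log_x(n/t) - 7t \ \le \ K_q(n,t) \ \le \ \log_x(n/t) + 7t.
$$
\label{main_theorem}
\end{theorem}
\begin{proof}
The upper bound follows from Proposition~\ref{upper_prop} and (\ref{sk_eq}).
For the lower bound, note that $\log_x 12 < 3t$, since $x^t \ge 3$. It
therefore suffices to show that $K_q(n,t) \ge \Lambda - 4t$, where
$\Lambda = \log_x(n/(12t))$, and we may assume that $\Lambda > 4t$. In each of
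our trees, more than half the vertices are leaves. By
Proposition~\ref{code_prop}, such a tree with at most $x^\Lambda$ leaves gives
a code of length at most $n$ and treewidth at most $t$.

If $t=2$ and $q=3$, take $S_k$ with $k = \lfloor \Lambda \rfloor - 1$. In
every other case, we have a pattern $Q$ with gain $g \le 4t$ and exactly $x^g$
leaves:
$$
\begin{array}{llcc}
\text{case} & \text{pattern} & \text{leaves} & g \\ \hline
t \ge 5, \text{ or } t=q=2 \quad & \text{Example~\ref{three_example}} & 3 & t-1 \\
t=2,\ q \ge 4 & \text{Example~\ref{five_example}} & 5 & 2 \\
t=3 & Q_1 & 13 & 5 \\
t=4 & Q_3 & 109 & 13
\end{array}
$$
Take $Q^h$ with $h = \lfloor \Lambda/g \rfloor$, which has gain
$hg > \Lambda - 4t$ by Lemma~\ref{subst_lemma}. The result follows from
Lemma~\ref{routing_lemma} and (\ref{sk_eq}).
\end{proof}

The simplest of our patterns already refutes
\cite[Conjecture~6.1]{Kas09a}.

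\begin{corollary}
Let $h \ge 1$ and $\nu = (3^{h+1}-1)/2$. Over any finite field, and for every
$s \ge 1$, there is a code $\cC$ of length $(6\nu-1)s$, dimension $\nu s$ and
minimum distance at least $s$, with
$$
\sg(\cC) \le s, \qquad \k(\cC) \le s+1, \qquad
\k_\tr(\cC) \ge \sg_\tr(\cC) \ge hs.
$$
In particular, there is an asymptotically good family of codes for which
$\k_\tr(\cC) - \k(\cC) \ge n/77 - 1$, where $n$ is the length of $\cC$.
\label{gap_cor}
\end{corollary}
\begin{proof}
Take $\cC[Q^h]$, with $Q$ as in Example~\ref{three_example}; the tree $Q^h$
has $\nu$ vertices. For the last statement, fix $h=2$ and let $s$ grow.
\end{proof}

Next, we sharpen the bound of \cite{Kas09b} on the ratio.

\begin{corollary}
Over any finite field, the largest value of $\k_\tr(\cC)/\k(\cC)$ among
nonzero codes of length at most $n$ is $\log_3 n - \log_3\log_3 n + O(1)$, as
$n \to \infty$.
\end{corollary}
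\begin{proof}
By Lemma~\ref{normal_lemma}, a code of treewidth one is a direct sum of codes
of dimension at most one, and so has $\k_\tr = 1$. The largest ratio is
therefore $\max_{2 \le t \le n} K_q(n,t)/t$. For $t \le 4$, we have $x^t > 4$,
so that $K_q(n,t)/t \le \log_4 n + 7$. For $t \ge 5$, writing $m = \log_3 n$,
Theorem~\ref{main_theorem} gives
$$
K_q(n,t)/t \ = \ m - (m/t + \log_3 t) + O(1),
$$
uniformly in $t$. The least value of $m/t + \log_3 t$ is $\log_3 m + O(1)$.
\end{proof}

For branchwidth, there are no exceptional cases.

\begin{corollary}
Let $1 \le s \le n$. Over any finite field, the largest value of
$\sg_\tr(\cC)$ among codes of length at most $n$ and branchwidth at most $s$
is $s\log_3(n/s) + O(s)$, with an absolute implied constant.
\end{corollary}
\begin{proof}
The upper bound is Lemma~\ref{cubic_lemma}. For the lower bound, the code in
Corollary~\ref{gap_cor} has length less than $3^{h+2}s$.
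\end{proof}

\section{Concluding Remarks\label{conclusion}}

Theorem~\ref{main_theorem} determines $K_q(n,t)$ asymptotically whenever
$n/t \to \infty$, and to within an additive constant when $t$ is fixed. When
$t$ is proportional to $n$, its error term is of the same order as its main
term. In particular, we have not found the best constant $c$ for which
$\k_\tr(\cC) - \k(\cC)$ can be as large as $(c-o(1))\,n$.
Corollary~\ref{gap_cor} shows that $c \ge 1/77$ over every field, and we made
no attempt to optimize this value. It would be interesting to know the true
constant, and whether it depends on the field.

\appendix

\section{Proof of Lemma~\ref{fork_lemma}\label{fork_app}}

We keep the notation of the proof of (B$_p$) in Section~\ref{three_section},
and we continue to measure weights in units of $a(p-t)$. Thus,
$$
a(p-s) = x, \qquad a(p-2s-1) = 1/y, \qquad a(p-3s-1) = 1/y^2.
$$
Since $t \in \{3,4\}$, we have $\theta x = 4/y$. From (\ref{num_eq}), we also
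have
\begin{equation}
2-\theta \le \min\{x,\,1+\theta\} \qquad \text{and} \qquad 2-2\theta \le 1/y.
\label{app_eq}
\end{equation}

In Case~1, let $Y = G$, and let $u$ be the root of $G$. In Case~2, let
$Y = X - G_1$, and let $u=c$. In both cases, $Y$ contains $r$, is joined to
the rest of $X$ by a single edge at $u$, and is listed first. The later part
of the listing has already been seen to cost at most $p$, so it is enough to
reorder $Y$. While $Y$ is being listed, the rest of $X$ is labelled $\sR$,
which results in a charge of $s$ when $u$ is labelled $\sL$.

Let $c_1$ be the fork in $G$, and let $X_1,X_2$ be child branches at $c_1$
with $|X_1| \ge |X_2| > \theta$. As $|G| \le 2$, we have $|X_2| \le 1$ and
$|X_1| < 2-\theta$. By (\ref{app_eq}) and (C$_{p-1}$), both branches have
$w_s(X_i) \le p-1$. Hence, either of them can be listed first at cost at most
$p$, including the charge for $r$.

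Let $M = Y - X_1 - X_2$, and let $\Pi$ be the path in $M$ from $c_1$ to $u$.
Every piece of $\Pi$ in $M$ has weight less than $2-2\theta$. For the pieces
inside $G$, this is because $|G| \le 2$. In Case~2, there is also the piece
$X'$, and $|X'| < 4 - 2(1+\theta)$ because $|G_1| \ge |G| > 1+\theta$. We
distinguish three possibilities. In each sweep below, the two additional
charges of Lemma~\ref{list_lemma}(a) pay for the edge to the branch listed
just before the sweep, and for the edge leaving $Y$.

\smallskip
\noindent\underline{(i) $r \in X_i$ for $i=1$ or $2$}. List $X_i$, and then
sweep $\Pi$ in $Y - X_i$. Each piece has weight less than $2-\theta \le x$,
and so has width at most $p-s$. During the sweep, $r$ is labelled $\sL$. The
cost is therefore at most $p$.

\smallskip
\noindent\underline{(ii) $r \in M$ and $w_s(X_2) \le p-s$}. List $X_1$, sweep
$\Pi$ in $M$, and then list $X_2$. By (\ref{app_eq}), each piece has width at
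most $p-2s-1$. The sweep adds $s$, the edge to $X_2$ adds at most $s$, and $r$
adds at most $1$. While $X_2$ is being listed, the rest of $Y$ is labelled
$\sL$, and the cost is at most $s + w_s(X_2) \le p$.

\smallskip
\noindent\underline{(iii) $r \in M$ and $w_s(X_2) > p-s$}. As
$|X_2| \le 1 \le 4/y$, (C$_{p-s}$) shows that $X_2$ has a $(p-s)$-fork $c_2$.
This vertex has child branches $Y_1,Y_2$, each of weight greater than
$\theta x/y = 4/y^2$. Hence $y^2 > 8$, which by (\ref{num_eq}) forces $t=4$.
For $t=4$, (\ref{num_eq}) gives
$$
1 - 4/y^2 \le (1+\theta)/y, \qquad 1 - 8/y^2 \le 1/y^2, \qquad
2-2\theta < 0.112 < 1/y^2.
$$
By the first inequality and (C$_{p-t}$), we have $w_s(Y_i) \le p-t$ for
$i=1,2$. Let $\Pi'$ be the path from $c_2$ to $u$ in $Y - X_1 - Y_1 - Y_2$. By
the other two inequalities, each of its pieces has weight at most $1/y^2$, and
hence width at most $p-3s-1$.

List $X_1$, then $Y_1$, then sweep $\Pi'$, and finally list $Y_2$. While $Y_1$
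is being listed, we also pay for the edge to $X_1$ and for $r$, for a total of
at most $(p-t)+s+1 = p$. During the sweep, we also pay for at most the edges
to $X_1$ and $Y_2$ and for $r$, for a total of at most
$s + (p-3s-1) + 2s + 1 = p$. While $Y_2$ is being listed, the cost is at most
$s + (p-t) \le p$. \qed

\end{document}
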